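\documentclass[journal]{IEEEtran} \onecolumn
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Phaseless Matrix Factorization in Polynomial Time\\ up to Linear Rank}
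\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Phaseless Matrix Factorization (PMF): recover an $m\times n$ matrix $X=AB^\top$ of rank $r$ from the magnitudes of its entries, when neither factor is known. Its real version, low-rank matrix signing, is NP-hard, and the known algorithms for it are not polynomial in $r$. We give a deterministic polynomial-time algorithm that recovers $X$ exactly, up to the unavoidable row and column phases and conjugation, whenever $m,n\gtrsim r$ and $r$ exceeds a numerical constant. This is optimal up to the constant factor. The factors may be real or complex. We assume that they have integer (equivalently, fixed-point) entries, that the two least significant bits of these entries are random, and that the data are exact. All other bits may be chosen by an adversary. The failure probability is exponentially small in $\min(m,n)$. In the real case we also prove that the signing is unique. The algorithm reads $X$ modulo a prime above $2$ from the data and then obtains each further digit from a linear system over $\F_2$. The main step of the proof is a rigidity theorem for a random low-rank binary matrix observed on a pattern determined by its own entries.
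\end{abstract}

\section{Introduction}
Phase retrieval asks for a vector given the magnitudes of known linear measurements of it. If the measurement matrix is also unknown, and is applied to several unknown vectors, the data become the entrywise magnitudes of a low-rank matrix with neither factor available. This problem has several names. Over the reals it is low-rank matrix signing \cite{gssv}, and the smallest attainable rank is the square root rank of the matrix of squared magnitudes \cite{grt,fgprt}. Over the complex numbers the smallest attainable rank is the phaseless rank \cite{ch,gg}. The problem is also positive semidefinite (psd) factorization with rank-one factors \cite{vgg,lltf}. In that form it models the inference of pure quantum states and rank-one measurement operators from their outcome probabilities, a case of self-consistent tomography \cite{stark}.

The real problem is NP-hard \cite{fgprt,gssv} and is solvable in polynomial time when the rank is fixed \cite{gssv}. These results leave open whether \emph{typical} instances of large rank can be solved efficiently. Counting parameters suggests that an $n\times n$ matrix should be recoverable for ranks proportional to $n$. However, the matrix of squared magnitudes has rank of order $r^2$ in general \cite{gg}, so it stops being a low-rank matrix at $r\approx\sqrt n$. We show that typical instances can nevertheless be solved for ranks proportional to $n$.

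\subsection{The PMF Problem and Notation}

\subsubsection{The PMF Problem}
Let $R=\ZZ$ (the \emph{real case}) or $R=\ZZ[\ii]$ (the \emph{complex case}). Let $A\in R^{m\times r}$ and $B\in R^{n\times r}$ have rows $a_i$ and $b_j$. The goal is to recover $X=AB^\top$ from
\begin{equation}\label{obs}
Y_{ij}:=|X_{ij}|^2=|a_i^\top b_j|^2,\qquad i\in[m],\ j\in[n].
\end{equation}
Factors stored in fixed-point arithmetic reduce to this model by scaling. We write $X'\simeq X$ if $X'=\Phi X\Psi$ or $X'=\Phi\overline X\Psi$ for diagonal matrices $\Phi,\Psi$ whose diagonal entries have modulus one. In the real case these entries are signs. Such an $X'$ has the same rank and the same magnitudes as $X$, so recovery can only be up to $\simeq$.

Appending zero rows and columns to a hard instance keeps it hard. Small relative rank is therefore not enough, and we add the following assumption.

\begin{assumption}[Two random bits]\label{ass}
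The residues modulo $4$ of the entries of $A$ and $B$ are independent and uniformly distributed in $R/4R$.
\end{assumption}

Nothing is assumed about the higher bits. They may be chosen after the residues have been seen. In particular, there is no incoherence or condition number requirement.

\subsubsection{Notation}
Put $\pi=2$ in the real case and $\pi=1+\ii$ in the complex case. In both cases $R/\pi R$ is the field $\F:=\F_2$. Let $\cO$ be the ring of fractions $x/y$ with $x,y\in R$ and $\pi\nmid y$. Congruences are taken in $\cO$. For $x\in\cO$, $\nu(x)$ is the exponent of $\pi$ in $x$, with $\nu(0)=\infty$. Every $x$ has an expansion $x\equiv x^{(0)}+\pi x^{(1)}+\dots+\pi^{t}x^{(t)} \pmod{\pi^{t+1}}$ with unique \emph{digits} $x^{(l)}\in\{0,1\}$. The number $\nu_{ij}:=\nu(X_{ij})$ equals the exponent of $|\pi|^2$ in $Y_{ij}$, so it is known from the data.

The symbol $^\top$ is the transpose without conjugation, a bar denotes conjugation, and $[m]=\{1,\dots,m\}$. For binary vectors, $u\cdot v$ is the dot product in $\F$ and $\one$ is the all-ones vector. A \emph{flat} is a nonempty affine subspace. The \emph{density} of a subset of $\F^d$ is its size divided by $2^d$.

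\subsection{Contributions, Earlier Work, and Relation to Other Problems}

\subsubsection{Contributions}
We introduce an algorithm called ParityLift. Under Assumption \ref{ass}, we prove that it solves real and complex PMF in polynomial time whenever $C\le r\le\min(m,n)/C$, for a numerical constant $C$. No method can succeed when $r\ge\min(m,n)$, so the upper limit has the right order. The result has three consequences.
\begin{itemize}
\item Low-rank matrix signing is solvable in polynomial time on average, and after a perturbation of the last two bits of arbitrary factors, up to linear rank. On these instances the square root rank of $Y$ equals $r$ and the optimal signing is unique up to $\simeq$.
\item An unknown sensing matrix and unknown signals in dimension $r$ can be recovered together, up to the inherent ambiguities, from $O(r)$ intensities of each of $O(r)$ signals.
\item A psd factorization of $Y$ of size $r$, with rank-one factors, can be computed in polynomial time in the same range.
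\end{itemize}

\subsubsection{Earlier Work}
The closest work is that of Gillis, Saha, Sicilia and Vandaele \cite{gssv}. They show that signing is strongly NP-hard, which strengthens the hardness result of \cite{fgprt}. They also show that it is solvable in polynomial time for fixed $r$, and fixed-parameter tractable in $r$ for generic inputs. Neither algorithm is polynomial in $r$. For the complex problem, Camion and Hoffman \cite{ch} characterize the square magnitude patterns that admit a singular matrix. Goucha and Gouveia \cite{gg} show that non-maximal phaseless rank can be decided by linear programming. These results concern a rank drop of one. The iterative methods of \cite{vgg,lltf,lvg} apply at any rank, but have no global recovery guarantee. We know of no earlier polynomial-time guarantee for PMF with rank proportional to the matrix size.

Several of our ingredients are classical. Determining an integer solution one digit at a time is Hensel lifting, as used in exact linear algebra by Dixon \cite{dixon}. Parity is used in \cite{gg} to bound the rank of every signing from below. Conditions modulo $4$ underlie Camion's theorem that a totally unimodular signing of a $0/1$ matrix is unique up to row and column signs \cite{camion}. Our analysis uses additive quadruples in the manner of linearity testing and additive combinatorics \cite{blr,gowers}, and it uses Chang's lemma \cite{chang,imr}.

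\subsubsection{Relation to Other Problems}
With a \emph{known} sensing matrix, lattice reduction solves noise-free phase retrieval from very few measurements \cite{ahss,szb}. Those methods also depend on high-precision data. They need the sensing matrix in order to write down the lattice. The method of \cite{ggdd} handles an unknown sensing matrix by adding known reference signals, which are not available in PMF.

When the $b_j$ are Gaussian, the columns of $Y$ are samples from a quadratic transformation of a Gaussian vector. Chen, Li, Li and Zhang \cite{cllz} learn such transformations approximately from polynomially many samples. Their result needs at least order $r^2$ output coordinates, and quadratic forms perturbed to full rank. Ours have rank one, and we use $O(r)$ coordinates and $O(r)$ samples.

Each step of ParityLift completes a tangent vector to the variety of rank-$r$ matrices from some of its entries. Such questions are studied in rigidity theory for matrix completion \cite{sc}. There the matrix is generic and the pattern is chosen separately. Here the field has two elements and the pattern is a function of the matrix, so genericity arguments do not apply.

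\subsection{Organization}
Sec. \ref{main} describes the algorithm, states the guarantee (Theorem \ref{thm}), and discusses its scope. Sec. \ref{proof} states the supporting lemmas and derives the theorem from them. Sec. \ref{smooth} treats perturbed and rounded factors, and Sec. \ref{concl} concludes. The lemmas are proved in Appendix \ref{appA}. The arithmetic that is special to the complex case is in Appendix \ref{appB}.

\begin{algorithm}[t]
\caption{ParityLift. The input is $Y$. If a step cannot be carried out, the algorithm reports failure.}\label{alg}
\begin{algorithmic}[1]
\State Delete zero rows and columns. Divide each row, and then each column, by the largest power of $|\pi|^2$ that divides it.
\State $P\gets Y\bmod 2$ and $r\gets\rank P$. Choose an invertible $r\times r$ block $P_{11}$ and form $K_1,K_2$ as in \eqref{K}.
\State $\hat X_1\gets P$, viewed as a $0/1$ matrix over $R$. Set $M\gets\max_{ij}\sqrt{Y_{ij}}$ and $t_{\max}\gets2\lceil6\log_2M\rceil+4$.
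\For{$t=1,\dots,t_{\max}-1$}
\State For $(i,j)\in\Omega_t$, set $E_{ij}\gets0$ if $(\hat X_t)_{ij}$ passes the test of Lemma \ref{digit}, and $E_{ij}\gets1$ otherwise.
\State Find values of the other entries of $E$ such that $K_1EK_2=S(\hat X_t)/\pi^t \bmod\pi$.
\State $\hat X_{t+1}\gets\hat X_t+\pi^tE$.
\EndFor
\State $N\gets N(\hat X_{t_{\max}})$ as in \eqref{inv}, with real and imaginary parts reduced to least absolute residues modulo $2^{t_{\max}/2}$.
\State $\hat X_{ij}\gets N_{ij}/(|\rho_i||\sigma_j|)$, where $|\rho_i|^2$ and $|\sigma_j|^2$ are computed from $Y$.
\State Restore the powers of $\pi$ and the zero rows and columns removed in line 1. Return $\hat X$.
\end{algorithmic}
\end{algorithm}

\section{The ParityLift algorithm and its guarantee}\label{main}

\subsection{ParityLift: recovering the matrix one digit at a time}
The algorithm starts from the fact that $|x|^2\equiv x\pmod\pi$ for every $x\in R$. Hence $P=Y\bmod2$ is $X\bmod\pi$, although no phase is known. Suppose now that $X$ is known modulo $\pi^t$, up to $\simeq$. The matrix $E$ of next digits is found in two steps, and a third step is applied at the end.

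(1) Some digits follow from the data alone. Let $\Omega_t$ be the set of positions at which
\begin{equation}\label{Omega}
\nu_{ij}\ge t,\qquad\text{or}\qquad
\begin{cases}t-\nu_{ij}\ge2&\text{(real case)},\\ t-\nu_{ij}\text{ is odd and at least }3&\text{(complex case)}.\end{cases}
\end{equation}
At these positions the next digit is determined by $Y_{ij}$ and the previous digits (line 5).

(2) The rank constraint is linear in the next digits. Partition all matrices according to the block $P_{11}$. For $H\equiv P\pmod\pi$ let $S(H):=H_{22}-H_{21}H_{11}^{-1}H_{12}$. This Schur complement vanishes exactly when $H$ has rank $r$. Expanding to first order gives, for $t\ge1$,
\begin{equation}\label{K}
S(H+\pi^tE)\equiv S(H)+\pi^tK_1EK_2\pmod{\pi^{t+1}},\qquad
K_1:=\begin{bmatrix}P_{21}P_{11}^{-1}&\mathrm{Id}\end{bmatrix},\quad
K_2:=\begin{bmatrix}P_{11}^{-1}P_{12}\\ \mathrm{Id}\end{bmatrix},
\end{equation}
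where $K_1,K_2$ are binary matrices. This yields the linear system in line 6. The system may have many solutions, and any of them may be used.

(3) The arbitrary choices in line 6 introduce unknown row and column phases, which are removed in lines 9 and 10. For each row $i$ choose a column $c(i)$ with $P_{1,c(i)}=P_{i,c(i)}=1$. For each column $j$ choose a row $\ell(j)$ with $P_{\ell(j),j}=1$. For a matrix $H$ define
\begin{equation}\label{inv}
\rho_i:=H_{1,c(i)}\overline{H_{i,c(i)}},\qquad
\sigma_j:=\overline{\rho_{\ell(j)}H_{\ell(j),j}},\qquad
N(H)_{ij}:=\rho_iH_{ij}\sigma_j .
\end{equation}
The matrix $N(H)$ does not depend on row and column phases. For $H=X$ its entries lie in $R$ and are bounded, so they can be read from their residues. In the real case the output is an integer matrix. In the complex case it is given exactly by $N$ and the square roots of $m+n$ integers.

\subsection{Guarantee for ParityLift}

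\begin{theorem}[Real or complex PMF]\label{thm}
There are numerical constants $C,c>0$ with the following property. Suppose that Assumption \ref{ass} holds and that
\[
C\le r\le\min(m,n)/C .
\]
Then there is an event of probability at least $1-\exp(-c\min(m,n))$, depending only on the residues of $A$ and $B$ modulo $4$, on which the following hold.
\begin{enumerate}
\item $X$ has rank $r$, and Algorithm \ref{alg} returns a matrix $\hat X\simeq X$.
\item In the real case, every real matrix $X'$ with $\rank X'\le r$ and $|X'_{ij}|=|X_{ij}|$ for all $i,j$ satisfies $X'\simeq X$.
\end{enumerate}
The algorithm is deterministic and is not given $r$. Its running time is polynomial in $m$, $n$ and $\log(2+\max_{ij}Y_{ij})$.
\end{theorem}
\begin{proof} See Sec. \ref{proof}, which relies on the lemmas proved in Appendices \ref{appA} and \ref{appB}. \end{proof}

Any rank-$r$ factorization of $\hat X$ gives $A$ and $B$ up to row phases, conjugation, and the substitution $(A,B)\to(AG,BG^{-\top})$ with $G$ invertible. The outer products of the rows of these factors give a psd factorization of $Y$ of size $r$.

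\subsection{Discussion}

\subsubsection{Discussion: The range of ranks}
If $r\ge\min(m,n)$, every choice of phases gives a matrix of rank at most $r$, so the rank constraint carries no information. Thus Theorem \ref{thm} can be improved only in its constants. Our proof gives $C=2^{33}$, and we have not tried to reduce it. The algorithm itself contains no such constant. In the real case, the property that makes it succeed (Definition \ref{rigid}) can be checked from $Y$ and $r$ by linear algebra.

The method has a natural limit. For $t=1$, line 6 has $(m-r)(n-r)$ equations, and one unknown for each nonzero entry of $P$. Row and column phases account for fewer than $m+n$ dimensions of the solution space. When $m=n$ and about half of the entries of $P$ are nonzero, spurious solutions must therefore appear once $r/n$ exceeds $1-1/\sqrt2\approx0.29$. We do not know whether the algorithm succeeds all the way up to this ratio.

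\subsubsection{Discussion: What the theorem needs}
The data must be the exact intensities of a product of finite-precision factors. This is a natural input model for the exact signing problem, but the algorithm does not tolerate noise. In particular, the theorem says nothing about intensities that have been rounded after multiplication. In the complex case we recover the planted matrix. We do not claim that it is the only complex matrix of rank at most $r$ with the given magnitudes.

\subsubsection{Discussion: Why a direct union bound is not enough}
We must show that the homogeneous version of line 6 has only trivial solutions. Write $P=UV^\top$. A solution has the form $ZV^\top+UW^\top$, and there are $2^{mr}$ candidates for $Z$. Given $U$, the columns test a candidate independently, each with its own unknown row of $W$. A union bound that lets each column reject a candidate with constant probability needs $n\gtrsim mr$, which gives only $r\lesssim\sqrt n$. To reach linear rank we sort the candidates by their acceptance probability. We prove that a candidate accepted with probability $2^{-k}$ differs from a trivial one by a matrix of rank $O(k)$. There are only $2^{O(km)}$ essentially different such candidates, so $O(m)$ columns reject them all.

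\section{Proving Theorem \ref{thm}}\label{proof}

\subsection{Lemmas for the lifting iterations}
Let $P=UV^\top$ be a binary matrix of rank $r$, where $U$ and $V$ have $r$ columns. Define
\[
\cT:=\{ZV^\top+UW^\top: Z\in\F^{m\times r},\ W\in\F^{n\times r}\},\qquad
\cD:=\{DP+PD':D,D'\text{ binary diagonal}\}\subseteq\cT .
\]
Both spaces depend only on $P$. Since $K_1U=0$ and $V^\top K_2=0$, a comparison of dimensions gives
\begin{equation}\label{ker}
\cT=\{E:K_1EK_2=0\};
\end{equation}
both sides have dimension $mn-(m-r)(n-r)$. For a condition on positions, $\cT(\text{condition})$ denotes the matrices in $\cT$ that vanish at every position satisfying it. Put $s=1$ in the real case and $s=2$ in the complex case.

\begin{definition}\label{rigid}
A matrix $X$ over $R$ of rank $r$, with $P=X\bmod\pi$, is \emph{rigid} if:
\begin{itemize}
\item[(R1)] $P$ has rank $r$, any two rows of $P$ have a $1$ in a common column, and $P$ has no zero column;
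\item[(R2)] $\cT(\nu_{ij}\ge1)\subseteq\cD$;
\item[(R3)] $\cT(\nu_{ij}=0\text{ or }\nu_{ij}=s)=\cT(\nu_{ij}=0\text{ or }\nu_{ij}>s)=\{0\}$;
\item[(R4)] in the complex case, $\cT(\nu_{ij}=1)\subseteq\cD$ and $\cT(\nu_{ij}\ge2)\subseteq\cD+\{0,Q\}$, where $Q=\operatorname{Im}X\bmod2$.
\end{itemize}
\end{definition}

\begin{lemma}[Digit test]\label{digit}
Let $x\in\cO$ and $\nu=\nu(x)$, and suppose that $\nu$ satisfies \eqref{Omega}. Let $z\in R$ with $z\equiv x\pmod{\pi^t}$. Then $z\equiv x\pmod{\pi^{t+1}}$ if and only if the following test is passed.
\begin{itemize}
\item If $\nu\ge t$: either $\nu(z)=\nu=t$, or both $\nu(z)$ and $\nu$ exceed $t$.
\item If $\nu<t$: $|z|^2\equiv|x|^2\pmod{2^\theta}$, where $\theta=t+\nu+2$ in the real case and $\theta=(t+\nu+3)/2$ in the complex case.
\end{itemize}
\end{lemma}
\begin{proof} See Appendices \ref{pdigit} and \ref{pdigitC}. \end{proof}

Let $\cX$ be the set of matrices $\Phi X\Psi$ and $\Phi\overline X\Psi$, where the diagonal entries of $\Phi,\Psi$ lie in $\cO$ and have modulus one. All members of $\cX$ have the same rank, the same magnitudes, and the same reduction modulo $\pi$.

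\begin{lemma}[One iteration]\label{step}
Let $X$ be rigid, and suppose that $\hat X_t\equiv X_t\pmod{\pi^t}$ for some $X_t\in\cX$. Then the system in line 6 has a solution. For every solution there is an $X_{t+1}\in\cX$ with $\hat X_{t+1}\equiv X_{t+1}\pmod{\pi^{t+1}}$.
\end{lemma}
\begin{proof} See Appendices \ref{pstep} and \ref{pstepC}. \end{proof}

\subsection{Lemmas for proving rigidity}
Let $U=A^{(0)}$ and $V=B^{(0)}$ be the matrices of lowest digits. In the complex case let $U'=A^{(1)}$ and $V'=B^{(1)}$. In the real case let $U',V'$ be auxiliary uniform binary matrices, independent of everything else. Denote the rows by $u_i,v_j,u_i',v_j'$. The vectors $p_i:=(u_i,u_i')$ and $q_j:=(v_j,v_j')$ are independent and uniform in $\F^{2r}$. For $p=(u,u')$ and $q=(v,v')$ define
\[
\Lambda(p,q):=(u\cdot v,\ u'\cdot v+u\cdot v')\in\F^2,\qquad (P_{ij},Q_{ij}):=\Lambda(p_i,q_j).
\]
In the complex case $\pi^2=2\ii$, so $X\equiv P+\pi Q\pmod2$. Hence $Q$ agrees with the matrix in (R4). Also, $\nu_{ij}=1$ means $\Lambda(p_i,q_j)=(0,1)$, and $\nu_{ij}\ge2$ means $\Lambda(p_i,q_j)=(0,0)$.

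Assume from now on that $r\ge2^{18}$. A \emph{core} consists of a set $I$ of $m_0:=2^{12}r$ rows and a set $J$ of $n_0:=2^{21}m_0$ columns. Write $U_I,U'_I$ for the restrictions to the rows in $I$. Fix $\tau=(\tau_1,\tau_2)\in\F^2$ and put
\[
I(q):=\{i\in I:\Lambda(p_i,q)=\tau\}.
\]
We say that $q=(v,v')$ \emph{accepts} $Z\in\F^{I\times r}$ if $v\ne0$ and there is a $w\in\F^r$ such that $Zv+U_Iw$ vanishes on $I(q)$. Let $\beta_\tau(Z)$ be the density of the set of all $q\in\F^{2r}$ that accept $Z$. It depends on the rows of the core but not on its columns.

A core is \emph{good} if it satisfies the following conditions, in which vectors are counted with multiplicity.
\begin{itemize}
\item[(C1)] Every flat of codimension at most $5$ in $\F^{2r}$ contains at least $4r$ of the $p_i$, $i\in I$. Also, any set of at most $r/64$ of the $u_i$, $i\in I$, is linearly independent.
\item[(C2)] Every such flat contains at least $4r$ of the $q_j$, $j\in J$. Also, $v_j\ne0$ for all $j\in J$.
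\item[(C3)] For every $\tau$, each $Z$ that is accepted by all the $q_j$, $j\in J$, has $\beta_\tau(Z)>7/8$.
\item[(C4)] For every nonzero $(x,f)\in\F^{2r}$, the positions in $I\times J$ with $u_i\cdot x+f\cdot v_j=1$ include one with $\nu_{ij}=s$ and one with $\nu_{ij}>s$.
\end{itemize}

\begin{lemma}[Sampled flats]\label{flat}
Assume (C1). Let $H\subseteq\F^{2r}$ be a flat of codimension at most $4$, and let $\phi$ be an affine function. If $\phi(p_i)=0$ for all but fewer than $4r$ of the $i\in I$ with $p_i\in H$, then $\phi$ vanishes on $H$. Under (C2), the same holds for the $q_j$.
\end{lemma}
\begin{proof} Otherwise $H\cap\{\phi=1\}$ is a flat of codimension at most $5$ with fewer than $4r$ sample points. \end{proof}

\begin{lemma}[Frequently accepted matrices]\label{inverse}
Assume (C1). Let $1\le k\le2^{-18}r$ and $\beta_\tau(Z)\ge2^{-k}$. Then
\[
Z=U_IG+\kappa U'_I+DU_I+L
\]
for some $G\in\F^{r\times r}$, $\kappa\in\F$, diagonal $D$, and $L$ with $\rank L\le4000k$.
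\end{lemma}
\begin{proof} See Appendix \ref{pinverse}. \end{proof}

\begin{lemma}[Almost always accepted matrices]\label{gap}
Assume (C1), and let $\beta_\tau(Z)>7/8$. Then there is a set $I_1\subseteq I$ with $|I\setminus I_1|\le4000$ on which the rows of $Z$ satisfy
\[
z_i=G^\top u_i+\kappa u_i'+\delta_iu_i+\tau_1f,\qquad i\in I_1,
\]
for some $G\in\F^{r\times r}$, $f\in\F^r$ and $\kappa,\delta_i\in\F$. If $\tau_1=1$, one can take $\delta_i=u_i\cdot x$ for some $x\in\F^r$.
\end{lemma}
\begin{proof} See Appendix \ref{pgap}. \end{proof}

\begin{lemma}[Good cores]\label{core}
Under Assumption \ref{ass}, a fixed core is good with probability at least $1-2^{-r/4}$.
\end{lemma}
\begin{proof} See Appendix \ref{pcore}. \end{proof}

\subsubsection{Outline of the arguments}
Lemma \ref{step} holds because, for a rigid matrix, all the freedom in line 6 comes from row and column phases and from conjugation. For Lemma \ref{inverse}, we attach a witness $w(q)$ to each accepting $q$. Comparing witnesses on pairs, and then on parallelograms, shows that $w$ is affine on a set of density $2^{-O(k)}$. This forces most rows of $Z$, after trivial corrections, into the span of the large Fourier coefficients of that set. Chang's lemma bounds the dimension of this span. Lemma \ref{gap} removes the bounded-rank remainder when almost every $q$ accepts. Condition (C3) in Lemma \ref{core} follows from Lemma \ref{inverse} by a union bound at each scale $k$.

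\subsection{Proof of Theorem \ref{thm}}
We combine a deterministic statement about the algorithm with a deterministic statement about cores. Call the matrix obtained from $X$ by the deletions and divisions corresponding to line 1 the \emph{normalized} matrix. Its rows and columns are those of $X$ divided by powers of $\pi$ that depend only on $Y$.

\begin{claim}\label{claimalg}
If the normalized matrix is rigid, then Algorithm \ref{alg} returns $\hat X\simeq X$.
\end{claim}

\begin{claim}\label{claimrigid}
If there is a good core, then $X$ has rank $r$ and the normalized matrix is rigid.
\end{claim}

Take $C=2^{33}$, so that $r\ge2^{18}$ and $\min(m,n)\ge n_0$. Choose $\lfloor\min(m,n)/n_0\rfloor$ cores with disjoint row sets and disjoint column sets. They are good independently of each other. By Lemma \ref{core}, the probability that none is good is at most
\[
2^{-(r/4)\lfloor\min(m,n)/n_0\rfloor}\le2^{-2^{-36}\min(m,n)} .
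\]
Goodness depends only on the residues modulo $4$ and, in the real case, on the auxiliary matrices. The event in the theorem is that some core is good for some value of the auxiliary matrices. Part 1 now follows from the two claims.

For part 2, such an $X'$ is an integer matrix with the same data $Y$. Its normalized matrix has the same $P$ and the same $\nu_{ij}$ as that of $X$. Since $P$ has rank $r$, $X'$ has rank exactly $r$. Conditions (R1)--(R3) involve only $P$ and the $\nu_{ij}$, so the normalized $X'$ is rigid. By Claim \ref{claimalg}, the output $\hat X$ is equivalent to both $X$ and $X'$.

The algorithm solves $t_{\max}-1$ binary linear systems with at most $mn$ unknowns each. The rest is matrix arithmetic modulo $\pi^{t_{\max}}$ and arithmetic on integers of polynomial length. This gives the running time and proves Theorem \ref{thm}.

\begin{proof}[Proof of Claim \ref{claimalg}]
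Line 11 undoes the normalization, and $\overline\pi/\pi$ has modulus one. We may therefore assume that $X$ is normalized. We have $\hat X_1\equiv X\pmod\pi$. By Lemma \ref{step} and induction, $\hat X_{t_{\max}}$ is congruent modulo $\pi^{t_{\max}}$ to a member of $\cX$.

The indices $c(i)$ and $\ell(j)$ exist by (R1). Replace $H_{ij}$ by $\phi_iH_{ij}\psi_j$ in \eqref{inv}, with $|\phi_i|=|\psi_j|=1$. Then $\rho_i$ is multiplied by $\phi_1\overline{\phi_i}$ and $\sigma_j$ by $\overline{\phi_1\psi_j}$, so $N(H)$ is unchanged. Conjugating $H$ conjugates $N(H)$. Hence $N(\hat X_{t_{\max}})$ is congruent to $N(X)$ or to $\overline{N(X)}$ modulo $2^{t_{\max}/2}$. The entries of $N(X)$ lie in $R$ and have modulus at most $M^6$, while $2^{t_{\max}/2}\ge4M^6$. So line 9 finds $N(X)$ or its conjugate exactly. The numbers $|\rho_i|^2$ and $|\sigma_j|^2$ for $H=X$ are products of odd entries of $Y$. Dividing by $|\rho_i||\sigma_j|$ gives a matrix equivalent to $X$.
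\end{proof}

\begin{proof}[Proof of Claim \ref{claimrigid}]
\emph{Normalization and (R1).} By (C1) and (C2), $U_I$ and $V_J$ have rank $r$. Thus $A$ and $B$ have $r\times r$ submatrices that are invertible over $\cO$, and $X$ has rank $r$. It follows that a power of $\pi$ divides row $i$ of $X$ exactly when it divides $a_i$, and likewise for columns. Normalization therefore deletes the zero rows of $A$ and $B$ and divides the others by powers of $\pi$. It leaves the core unchanged, because the core vectors $u_i,v_j$ are nonzero. Redefine $p_i,q_j$ using the normalized factors. Now \emph{every} $u_i$ and $v_j$ is nonzero.

The matrix $P$ has rank $r$. For any two rows $i,i'$, the equations $u_i\cdot v=u_{i'}\cdot v=1$ define a flat, which contains a core column. Similarly, every column has a $1$ in a core row. This proves (R1).

We will use the following observation. Let $I_1\subseteq I$ omit at most $4000$ rows. By (C1), $U_{I_1}$ has rank $r$. If $T=ZV^\top+UW^\top$ vanishes on the rows in $I_1$, then solving for $W^\top$ shows that
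\begin{equation}\label{obsv}
T=Z'V^\top\quad\text{for some }Z'.
\end{equation}

\emph{(R2) and (R4).} Let $\tau=(0,\tau_2)$, and let $T=ZV^\top+UW^\top$ vanish wherever $\Lambda(p_i,q_j)=\tau$. Every core column accepts $Z_I$. By (C3) and Lemma \ref{gap}, for $i\in I_1$ and all $j$,
\[
T_{ij}=\kappa Q_{ij}+\delta_iP_{ij}+u_i\cdot\hat w_j,\qquad \hat w_j:=w_j+Gv_j+\kappa v_j' .
\]
Fix $j$. Then $u_i\cdot\hat w_j=\kappa\tau_2$ for all $i\in I_1\cap I(q_j)$. By Lemma \ref{flat}, $u\cdot\hat w_j=\kappa\tau_2$ for all $u$ with $u\cdot v_j=0$. Hence $\kappa\tau_2=0$ and $\hat w_j\in\Span(v_j)$.

So we can add $\kappa Q\in\cT$ and an element of $\cD$ to $T$ and obtain a matrix $T'\in\cT$ that vanishes on the rows in $I_1$. It still vanishes wherever $\Lambda(p_i,q_j)=\tau$. By \eqref{obsv}, $T'=Z'V^\top$. For each $i$, $z_i'\cdot v_j=0$ for all core columns with $\Lambda(p_i,q_j)=\tau$. By Lemma \ref{flat}, $z_i'\in\Span(u_i)$, so $T'\in\cD$. We conclude that $T\in\cD+\{0,Q\}$, and that $T\in\cD$ if $\tau_2=1$. This proves (R4). It also proves (R2), because the positions with $\nu_{ij}\ge1$ include those with $\Lambda(p_i,q_j)=(0,1)$.

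\emph{(R3).} Let $T=ZV^\top+UW^\top$ vanish wherever $P_{ij}=1$. Apply (C3) and Lemma \ref{gap} with $\tau=(1,0)$. For $i\in I_1$ and all $j$,
\[
T_{ij}=\kappa\,u_i'\cdot v_j+(u_i\cdot x)P_{ij}+f\cdot v_j+u_i\cdot\hat w_j,\qquad\hat w_j:=w_j+Gv_j .
\]
By Lemma \ref{flat}, the affine function $\kappa\,u'\cdot v_j+u\cdot(x+\hat w_j)+f\cdot v_j$ vanishes on the flat $\{(u,u'):u\cdot v_j=1\}$. Hence $\kappa=0$ and $x+\hat w_j=(f\cdot v_j)v_j$. So, on the rows in $I_1$, $T$ agrees with the matrix
\[
T^\circ_{ij}:=(u_i\cdot x+f\cdot v_j)(1+P_{ij}).
\]
We have $T^\circ=Ux\one^\top+\one(Vf)^\top+\diag(Ux)P+P\diag(Vf)\in\cT$, and $T^\circ$ vanishes wherever $P_{ij}=1$. By \eqref{obsv}, $T+T^\circ=Z'V^\top$. By Lemma \ref{flat}, $z_i'\cdot v=0$ for all $v$ with $u_i\cdot v=1$, which forces $z_i'=0$. Thus $T=T^\circ$. If $(x,f)\ne0$, then by (C4) $T$ is nonzero at a position with $\nu_{ij}=s$ and at a position with $\nu_{ij}>s$. This proves (R3).
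\end{proof}

\section{Guarantee for perturbed and rounded factors}\label{smooth}
The next result shows that Assumption \ref{ass} holds, exactly or nearly, in the usual smoothed models. A \emph{coordinate} of a factor means a real part or, in the complex case, an imaginary part of an entry.

\begin{corollary}[Smoothed instances]\label{cor}
Let $C\le r\le\min(m,n)/C$.
\begin{enumerate}
\item Start with arbitrary factors whose coordinates are multiples of $2^{-b}$. Add to each coordinate an independent uniform element of $2^{-b}\{0,1,2,3\}$. After rescaling to integers, the conclusions of Theorem \ref{thm} hold with probability at least $1-\exp(-c\min(m,n))$.
\item Let the coordinates be independent Gaussians with arbitrary means and standard deviation $\sigma\ge1$, rounded to the nearest integer. Then the conclusions hold with probability at least
\[
1-\exp(-c\min(m,n))-4(m+n)r\exp(-\sigma^2).
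\]
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, $2^bA$ and $2^bB$ satisfy Assumption \ref{ass}. In the second, consider one Gaussian coordinate modulo $4$ before rounding. Its $k$-th Fourier coefficient has modulus at most $\exp(-\sigma^2k^2)$. Its total variation distance from the uniform law is therefore at most $\sum_{k\ge1}\exp(-\sigma^2k^2)\le2\exp(-\sigma^2)$. Rounding does not increase this distance. There are at most $2(m+n)r$ coordinates, and the event in Theorem \ref{thm} depends only on their residues.
\end{proof}

In part 1 the perturbation has size $O(2^{-b})$, while the running time is polynomial in $b$. So an exponentially small perturbation of the factors suffices. Part 2 covers standard Gaussian factors stored with $\log_2\sigma$ fractional bits. Order $\log\log(mn)$ such bits make the last term polynomially small.

\section{Conclusions}\label{concl}
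We showed that a real or complex matrix of rank $r$ can be recovered from its entrywise magnitudes in polynomial time once both dimensions exceed a constant multiple of $r$, provided that the last two bits of its factors are random. This gives the average-case and smoothed tractability of exact low-rank matrix signing for the optimal order of ranks. Two questions remain. One is the largest ratio $r/n$ for which a polynomial-time algorithm exists. The other is whether any algorithm can reach linear rank from noisy magnitudes.

\appendices \renewcommand\thetheorem{\Alph{section}.\arabic{theorem}}

\section{Proofs of the lemmas}\label{appA}
We need the following form of Chang's lemma. The proof is the entropy argument of \cite{imr}.

\begin{lemma}[\cite{chang,imr}]\label{changlem}
Let $\cA\subseteq\F^d$ have density $\alpha>0$, and put $\mu(\xi):=\mathbb E_{q\in\cA}(-1)^{\xi\cdot q}$. For $\epsilon>0$, the vectors $\xi$ with $|\mu(\xi)|\ge\epsilon$ span a space of dimension at most $2\epsilon^{-2}\ln(1/\alpha)$.
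\end{lemma}
\begin{proof}
Take linearly independent such vectors $\xi_1,\dots,\xi_l$ and extend them to a basis. For $q$ uniform on $\cA$, Pinsker's inequality bounds the entropy of each of the $l$ bits $\xi_a\cdot q$ by $\ln2-\epsilon^2/2$. Subadditivity of entropy gives $\ln|\cA|\le d\ln2-l\epsilon^2/2$.
\end{proof}

We also record two consequences of (C1).

\emph{Spanning property.} Let $y_1,y_2,\dots$ be linearly independent. Impose conditions $u\cdot y_a=\text{const}$ on $p=(u,u')$. For some of the indices $a$, also impose conditions $u'\cdot y_a+u\cdot y_a'=\text{const}$, with at most four conditions in total. The conditions of the second kind can always be met by the choice of $u'$, so they do not restrict $u$. By Lemma \ref{flat}, if $u_i\cdot w=0$ for all core rows satisfying the conditions, then $w\in\Span(y_1,y_2,\dots)$.

\emph{Independence property.} A subspace $F\subseteq\F^r$ with $\dim F+1\le r/64$ contains $u_i$ for at most $\dim F$ indices $i\in I$.

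\subsection{Proof of Lemma \ref{digit}: the case $\nu\ge t$ and the real case}\label{pdigit}
If $\nu\ge t$, both $x$ and $z$ are congruent to $0$ or $\pi^t$ modulo $\pi^{t+1}$, and their valuations decide which. In the real case with $\nu\le t-2$, write $z=x+2^ty$. Then $z^2-x^2=2^{t+1}xy+2^{2t}y^2$. The second term is divisible by $2^{t+\nu+2}$. The first is divisible by $2^{t+\nu+2}$ exactly when $y$ is even.

\subsection{Proof of Lemma \ref{step}}\label{pstep}
Let $E^\circ:=(X_t-\hat X_t)/\pi^t\bmod\pi$. By Lemma \ref{digit}, line 5 assigns the values of $E^\circ$ on $\Omega_t$. Since $S(X_t)=0$, \eqref{K} shows that $S(\hat X_t)$ is divisible by $\pi^t$ and that $E^\circ$ solves the system in line 6. By \eqref{ker}, every solution is $E^\circ+T$ for some $T\in\cT$ that vanishes on $\Omega_t$. Thus
\[
\hat X_{t+1}\equiv X_t+\pi^tT\pmod{\pi^{t+1}} .
\]
If $T=0$, take $X_{t+1}=X_t$. Suppose next that $T=DP+PD'\in\cD$ and that there is an element
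\begin{equation}\label{omega}
\omega_t\in\cO\quad\text{with}\quad|\omega_t|=1,\qquad\omega_t\equiv1+\pi^t\pmod{\pi^{t+1}} .
\end{equation}
Multiply by $\omega_t$ the rows of $X_t$ selected by $D$ and the columns selected by $D'$. The result lies in $\cX$ and is congruent to $X_t+\pi^tT$ modulo $\pi^{t+1}$.

In the real case these two possibilities are exhaustive. For $t=1$, $\Omega_1=\{\nu_{ij}\ge1\}$, so $T\in\cD$ by (R2), and $\omega_1=-1$ works. For $t=2$, $\Omega_2$ consists of the positions with $\nu_{ij}=0$ or $\nu_{ij}>1$. For $t\ge3$, $\Omega_t$ contains those with $\nu_{ij}\in\{0,1\}$. In both cases $T=0$ by (R3). The complex case is completed in Appendix \ref{pstepC}.

\subsection{Proof of Lemma \ref{inverse}}\label{pinverse}
In this subsection and the next, all rows belong to $I$, and we write $U,U'$ for $U_I,U_I'$. Let $\cA$ be the set of $q$ that accept $Z$, and let $\beta\ge2^{-k}$ be its density. The bound on $k$ gives $2^{-r}\le2^{-9}\beta^4$. For each $q=(v,v')\in\cA$, fix a witness $w(q)$, so that
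\[
h(q):=Zv+Uw(q)\quad\text{vanishes on }I(q).
\]

\subsubsection{Removing the second coordinate of $\Lambda$}
By Cauchy--Schwarz on the fibers of $v$, the density of $\{q:q\in\cA,\ q+(0,y)\in\cA\}$, averaged over $y\in\F^r$, is at least $\beta^2$. Fix a $y\ne0$ for which it is at least $\beta^2-2^{-r}$. Take $q$ in this set with $v\ne y$, so that $v$ and $y$ are independent. Note that
\[
\Lambda(p,q+(0,y))=\Lambda(p,q)+(0,u\cdot y),\qquad h(q)+h(q+(0,y))=U\Delta,
\]
where $\Delta:=w(q)+w(q+(0,y))$. Both vectors $h(q)$ and $h(q+(0,y))$ vanish on the rows in $I(q)$ with $u_i\cdot y=0$. By the spanning property, $\Delta\in\Span(v,y)$.

Now consider the rows with $u_i\cdot y=1$ and $u_i\cdot v=\tau_1$. On them, $u_i\cdot\Delta$ takes a single value $\kappa(q)$. Each of them lies in exactly one of $I(q)$ and $I(q+(0,y))$. In the first case $h_i(q)=0$, and in the second $h_i(q)=\kappa(q)$. Therefore
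\[
h_i(q)=\kappa(q)\,(u_i'\cdot v+u_i\cdot v'+\tau_2\,u_i\cdot y).
\]
Keep the $q$ with the more frequent value $\kappa$ of $\kappa(q)$. They form a set $\cA_1\subseteq\cA$ of density at least $(\beta^2-2\cdot2^{-r})/2\ge\beta^2/4$. Define
\[
\tilde Z:=Z+\kappa U',\qquad\tilde w(q):=w(q)+\kappa v'+\kappa\tau_2y,\qquad\tilde h(q):=\tilde Zv+U\tilde w(q).
\]
We have shown that
\begin{equation}\label{half}
\tilde h_i(q)=0\quad\text{whenever }q\in\cA_1,\ u_i\cdot y=1\text{ and }u_i\cdot v=\tau_1 .
\end{equation}

\subsubsection{Making the witness affine}
The density of $\cA_2:=\{q:q\in\cA_1,\ q+a\in\cA_1\}$, averaged over $a=(x,x')\in\F^{2r}$, is at least $\beta^4/16$. Fix an $a$ with $x\notin\Span(y)$ for which it is at least $\beta^4/16-2\cdot2^{-r}$. Fix $q^*\in\cA_2$ whose first half $v^*$ is not in $\Span(x,y)$. Discard from $\cA_2$ the $q$ with $v\in\Span(x,y,v^*)$. The remaining set has density at least $\beta^4/16-10\cdot2^{-r}\ge\beta^4/32$.

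Take a remaining $q$. By \eqref{half}, the four vectors $\tilde h(q)$, $\tilde h(q+a)$, $\tilde h(q^*)$, $\tilde h(q^*+a)$ vanish on the rows with
\[
u_i\cdot y=1,\qquad u_i\cdot x=0,\qquad u_i\cdot v=u_i\cdot v^*=\tau_1 .
\]
The terms containing $\tilde Z$ cancel in their sum. By the spanning property,
\[
\tilde w(q)+\tilde w(q+a)+\tilde w(q^*)+\tilde w(q^*+a)\in\Span(x,y,v,v^*).
\]
Fix the most frequent of the $16$ possible coefficient vectors. This leaves a set $\cA_3$ of density at least $2^{-9}\beta^4$ on which $\tilde w(q)+\tilde w(q+a)=d+\lambda v$, for fixed $d\in\F^r$ and $\lambda\in\F$. With $e:=\tilde Zx+Ud$,
\[
\tilde h(q)+\tilde h(q+a)=e+\lambda Uv,\qquad q\in\cA_3 .
\]

Consider a row with $u_i\cdot x=u_i\cdot y=1$, and let $q\in\cA_3$. If $u_i\cdot v=\tau_1$, then $\tilde h_i(q)=0$ by \eqref{half}. Otherwise \eqref{half} gives $\tilde h_i(q+a)=0$, and so $\tilde h_i(q)=e_i+\lambda(1+\tau_1)$. In both cases
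\[
u_i\cdot\tilde w(q)=\tilde z_i\cdot v+(e_i+\lambda+\lambda\tau_1)(u_i\cdot v+\tau_1),
\]
which is an affine function of $v$. By Lemma \ref{flat}, only $0$ and $x+y$ are orthogonal to all of these $u_i$. So they include $r-1$ independent vectors. Complete them to a basis with one more vector, and fix the more frequent value of its product with $\tilde w(q)$. We obtain a set $\cA_4\subseteq\cA$ of density $\alpha\ge2^{-10}\beta^4$ on which $\tilde w(q)$ is an affine function of $v$. Hence there are $G\in\F^{r\times r}$ and $w_0\in\F^r$ such that
\begin{equation}\label{affine}
w(q)=Gv+\kappa v'+w_0,\qquad q\in\cA_4 .
\end{equation}

\subsubsection{Confining the rows to a small subspace}
Now let $i\in I$ be any row, and put $\zeta_i:=z_i+G^\top u_i+\kappa u_i'$. Suppose that $q\in\cA_4$ and $\Lambda(p_i,q)=\tau$. Then $h_i(q)=0$ and $u_i\cdot v'=u_i'\cdot v+\tau_2$. With \eqref{affine} this gives
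\begin{equation}\label{const}
\zeta_i\cdot v=\kappa\tau_2+u_i\cdot w_0 ,
\end{equation}
and the right side does not depend on $q$.

Let $\mu(\xi):=\mathbb E_{q\in\cA_4}(-1)^{\xi\cdot q}$ and $\Sigma:=\{\xi\in\F^{2r}:|\mu(\xi)|\ge1/7\}$. Let $F\subseteq\F^r$ be the span of the first and second halves of all vectors in $\Sigma$. By Lemma \ref{changlem},
\[
\dim F\le2\cdot98\ln(1/\alpha)\le196(4k+10)\ln2\le2000k .
\]
Suppose that $u_i\notin F$. Let $\Gamma_i:=\{0,(u_i,0),(u_i',u_i),(u_i+u_i',u_i)\}$. The indicator of the event $\Lambda(p_i,q)=\tau$ equals
\[
\tfrac14\sum_{\xi\in\Gamma_i}\pm(-1)^{\xi\cdot q},
\]
with signs that do not depend on $q$ and a plus sign at $\xi=0$. Each nonzero element of $\Gamma_i$ has a half equal to $u_i$, so it is not in $\Sigma$. For $q$ uniform on $\cA_4$, the event therefore has probability greater than $(1-3/7)/4=1/7$. Multiply the indicator by $(-1)^{\zeta_i\cdot v}$, average over $\cA_4$, and use \eqref{const}:
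\[
\tfrac17<\tfrac14\sum_{\xi\in\Gamma_i}\big|\mu\big((\zeta_i,0)+\xi\big)\big| .
\]
So $(\zeta_i,0)+\xi\in\Sigma$ for some $\xi\in\Gamma_i$. The second half of this vector lies in $F$, so it is not $u_i$. Hence $\xi\in\{0,(u_i,0)\}$, and $\zeta_i+\delta_iu_i\in F$ for some $\delta_i\in\F$.

By the independence property, at most $\dim F$ rows have $u_i\in F$. Put $\delta_i=0$ for them, and let $D=\diag(\delta_i)$. All other rows of $L:=Z+UG+\kappa U'+DU$ lie in $F$. Thus $\rank L\le2\dim F\le4000k$.

\subsection{Proof of Lemma \ref{gap}}\label{pgap}
Apply Lemma \ref{inverse} with $k=1$ to write $Z=UG+\kappa U'+DU+L$, with $D=\diag(\delta_i)$ and $\rank L\le4000$. Let $I_1$ consist of the $i$ for which $u_i$ is not in the row space of $L$. By the independence property, $|I\setminus I_1|\le4000$. For an accepting $q$ put $\hat w(q):=w(q)+Gv+\kappa v'$, and let $g_i:=\kappa\tau_2+\delta_i\tau_1$. Substituting the form of $Z$ and $\Lambda(p_i,q)=\tau$ into $h_i(q)=0$ shows that
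\begin{equation}\label{grp}
Lv+g+U\hat w(q)\quad\text{vanishes on }I(q).
\end{equation}
For $e$ in the column space of $L$, let $H_e:=\{q:Lv=e\}$. These flats have equal sizes. Call $e$ \emph{heavy} if more than $3/4$ of $H_e$ accepts $Z$. Since $\beta_\tau(Z)>7/8$, more than half of the $e$ are heavy. Fix a heavy $e$, and let $\cA_e$ be the accepting part of $H_e$.

\subsubsection{The witnesses lie on concurrent lines}
Attach to $q\in\cA_e$ the line $\hat w(q)+\Span(v)$. Let $q,\tilde q\in\cA_e$ have distinct, and hence independent, first halves $v,\tilde v$. By \eqref{grp}, $U(\hat w(q)+\hat w(\tilde q))$ vanishes on $I(q)\cap I(\tilde q)$. By the spanning property, $\hat w(q)+\hat w(\tilde q)\in\Span(v,\tilde v)$. So the two lines meet.

Three pairwise intersecting lines with linearly independent directions have a common point. Indeed, otherwise their intersection points would form a triangle, and the directions would be dependent. More than $\frac34 2^{r-4000}$ first halves occur in $\cA_e$, so three of them are independent. Let $w_e$ be the common point of three corresponding lines. Any nonzero $v$ lies outside the span of some two of these three directions. Its line therefore passes through the intersection of those two lines, which is $w_e$. Thus
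\[
\hat w(q)=w_e+\lambda(q)v\quad\text{for all }q\in\cA_e,\qquad\text{with }\lambda(q)\in\F .
\]

\subsubsection{Removing $L$}
By \eqref{grp}, the fixed vector $e+g+Uw_e$ equals $\lambda(q)\tau_1$ on $I(q)$, for each $q\in\cA_e$. The sets $I(q)$ and $I(\tilde q)$ intersect whenever $v\ne\tilde v$, by (C1). At least three first halves occur, so $\lambda(q)\tau_1$ has the same value for all $q\in\cA_e$.

For $i\in I_1$, $\Lambda(p_i,q)$ is uniform on $\F^2$ when $q$ is uniform on $H_e$. The first coordinate is uniform because $u_i$ is outside the row space of $L$, and the second is uniform given $v$ because $u_i\neq0$. So a quarter of the $q\in H_e$ have $i\in I(q)$. Since $e$ is heavy, one of them accepts. Hence the sets $I(q)$, $q\in\cA_e$, cover $I_1$.

Let $\mathcal C\subseteq\F^{I_1}$ be spanned by the columns of $U_{I_1}$ and by $\tau_1\one$. We have shown that the restriction of $e+g$ to $I_1$ lies in $\mathcal C$ for every heavy $e$. This is an affine condition on $e$, and it holds on more than half of the column space of $L$. So it holds on the whole column space. Taking $e=0$ shows that the restriction of $g$ lies in $\mathcal C$. Then so does the restriction of every column of $L$. Thus
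\[
L_{I_1}=U_{I_1}G'+\tau_1\one f^\top
\]
for some $G'$ and $f$, and we absorb $G'$ into $G$. If $\tau_1=1$, the statement about $g$ says that $\delta_i=u_i\cdot x+\gamma$ on $I_1$, for some $x\in\F^r$ and $\gamma\in\F$. The term $\gamma u_i$ is also absorbed into $G^\top u_i$.

\subsection{Proof of Lemma \ref{core}}\label{pcore}

\subsubsection{Conditions (C1) and (C2)}
It suffices to consider flats of codimension exactly $5$. There are at most $2^{5(2r+1)}$ of them. The number of core rows in one of them is binomial with mean $m_0/32=128r$. By Chernoff's bound it is below $64r$ with probability at most $\exp(-16r)$. The same bound holds for the columns. So the conditions on flats fail with probability at most $2\cdot2^{10r+5}\exp(-16r)\le2^{-r}$.

A fixed nonempty set of the $u_i$ sums to zero with probability $2^{-r}$. There are at most $(64\exp(1)\,m_0/r)^{r/64}\le2^{r/2}$ sets of size at most $r/64$. So the independence condition fails with probability at most $2^{-r/2}$. Finally, some core $v_j$ is zero with probability at most $n_02^{-r}$.

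\subsubsection{Condition (C3)}
Condition on core rows that satisfy (C1), and fix $\tau$. Replacing $Z$ by $Z+U_IG$ does not change which $q$ accept it. We count classes of matrices under these replacements. For an integer $1\le k\le2^{-18}r$, Lemma \ref{inverse} bounds the number of classes with $\beta_\tau\ge2^{-k}$ by
\[
2\cdot2^{m_0}\cdot2^{4000k(m_0+r)}\le2^{2^{18}km_0}.
\]
For larger $k$ the same bound holds, because there are only $2^{m_0r}$ matrices in total.

A class with $\beta_\tau=0$ is never accepted. For a class with $0<\beta_\tau\le7/8$, let $k\ge1$ be the least integer with $\beta_\tau\ge2^{-k}$. Then $\beta_\tau\le2^{-k/6}$. The core columns are independent, uniform, and independent of the rows. So they all accept this class with probability at most $2^{-kn_0/6}$. Since $n_0=2^{21}m_0$, a union bound over classes and over the four values of $\tau$ shows that (C3) fails with probability at most
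\[
4\sum_{k\ge1}2^{2^{18}km_0-kn_0/6}\le4\sum_{k\ge1}2^{-km_0}\le2^{3-m_0}.
\]

\subsubsection{Condition (C4)}
This condition depends only on the digits of order at most $s$. Condition on those digits of $A$, on the digits of $B$ of order less than $s$, and on the auxiliary matrices. Assume that (C1) and (C2) hold. The digit vectors $b_j^{(s)}$ remain independent and uniform.

Fix $(x,f)\ne0$. If $x=0$, select the core columns with $f\cdot v_j=1$. If $x\ne0$, choose a nonzero $y$ with $y\cdot x=0$, and select the core columns with $y\cdot v_j=1$. For these, $v_j$ is independent of $x$. In either case at least $4r$ columns are selected. For each selected $j$, the equations
\[
\Lambda(p,q_j)=(0,0),\qquad u\cdot x=1+f\cdot v_j
\]
define a flat. Pick a core row $i$ in it. Then $\nu_{ij}\ge s$, and modulo $\pi$ the number $X_{ij}/\pi^s$ is a fixed bit plus $u_i\cdot b_j^{(s)}$. Since $u_i\ne0$, the events $\nu_{ij}=s$ and $\nu_{ij}>s$ each have probability $1/2$, independently over the selected $j$. A union bound over $(x,f)$ shows that (C4) fails with probability at most $2^{2r}\cdot2\cdot2^{-4r}$.

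For $r\ge2^{18}$, the sum of all the failure probabilities above is less than $2^{-r/4}$.

\section{Additional steps for the complex case}\label{appB}
Here $\cO$ consists of the numbers $a+b\ii$ in which $a$ and $b$ are rationals with odd denominators. Such a number is divisible by $\pi$ exactly when $a\equiv b\pmod2$. It has valuation one exactly when $a$ and $b$ are both odd.

\subsection{Completing the proof of Lemma \ref{digit}}\label{pdigitC}
Let $t-\nu=2l+1$ with $l\ge1$, so that $\theta=\nu+l+2$. Write $z=x(1+y)$. Then $\nu(y)\ge2l+1$, so $y=2^l(a+b\ii)$ with $a\equiv b\pmod2$. Moreover, $z\equiv x\pmod{\pi^{t+1}}$ exactly when $a$ is even. We have
\[
|z|^2-|x|^2=|x|^2\big(2^{l+1}a+2^{2l}(a^2+b^2)\big).
\]
The exponent of $2$ in $|x|^2$ is $\nu$. Since $a^2+b^2$ is even and $l\ge1$, the term $2^{2l}(a^2+b^2)$ is divisible by $2^{l+2}$. So the difference is divisible by $2^{\nu+l+2}$ exactly when $a$ is even.

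\subsection{Completing the proof of Lemma \ref{step}}\label{pstepC}
Let $T\in\cT$ vanish on $\Omega_t$, as in Appendix \ref{pstep}. By \eqref{Omega} and rigidity, the possibilities are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
iteration & positions contained in $\Omega_t$ & conclusion & by\\
\hline
$t=1$ & $\nu_{ij}\ge1$ & $T\in\cD$ & (R2)\\
$t=2$ & $\nu_{ij}\ge2$ & $T\in\cD+\{0,Q\}$ & (R4)\\
$t=3$ & $\nu_{ij}=0$ or $\nu_{ij}>2$ & $T=0$ & (R3)\\
$t\ge4$ even & $\nu_{ij}=1$ & $T\in\cD$ & (R4)\\
$t\ge5$ odd & $\nu_{ij}=0$ or $\nu_{ij}=2$ & $T=0$ & (R3)\\
\hline
\end{tabular}
\end{center}
For $t=1$ and for all even $t$, condition \eqref{omega} is met by
\[
\omega_1=\ii,\qquad\omega_2=-1,\qquad\omega_{2l}=\frac{1+2^{l-1}\ii}{1-2^{l-1}\ii}=1+\frac{2^l\ii}{1-2^{l-1}\ii}\quad(l\ge2).
\]
So the argument of Appendix \ref{pstep} covers every case except $t=2$ with $T\in Q+\cD$.

In that case we use conjugation. Write $X_2=\Phi X\Psi$ or $X_2=\Phi\overline X\Psi$. We have $\overline X\equiv X\equiv P+\pi Q\pmod2$. Also $\Phi\equiv\mathrm{Id}+\pi D$ and $\Psi\equiv\mathrm{Id}+\pi D'\pmod2$, for binary diagonal $D,D'$. Therefore
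\[
X_2\equiv P+\pi(Q+DP+PD')\pmod2 ,
\]
and $T_0:=\operatorname{Im}X_2\bmod2$ lies in $Q+\cD$. Since $\overline{X_2}=X_2-\pi^2\operatorname{Im}X_2$,
\[
X_2+\pi^2T\equiv\overline{X_2}+\pi^2(T+T_0)\pmod{\pi^3}.
\]
Here $\overline{X_2}\in\cX$ and $T+T_0\in\cD$. Applying the argument of Appendix \ref{pstep} to $\overline{X_2}$, with $\omega_2=-1$, gives the required $X_3\in\cX$.

\end{document}
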